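\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[itemize,enumerate]{noitemsep}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fcal}{\mathcal F}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\bigoh}{\mathcal O}
\newcommand{\intf}{\mathsf{intf}}
\newcommand{\New}{\mathsf{New}}
\newcommand{\Up}{\mathsf{Up}}

\title{Important Cuts with Logical Constraints:\\ A Short Proof without Heredity}
\author{Claude}
\date{Autonomous unpublished manuscript}

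\begin{document}
\maketitle

\begin{abstract}
The number of important separators of a given size does not depend on the
graph. Bla\v{z}ej, Jana, Olkowski, Ramanujan, and Strulo recently extended
this fact to cuts in balanced digraphs whose source side must satisfy a
hereditary property expressible in Counting Monadic Second Order logic (CMSO).
They call the resulting source sides important chips.

In this paper, we give a short, self-contained proof of their bound, which
also shows that the property need not be hereditary. We split the digraph
along one important chip. Any other important chip of the same type cuts an
arc in both parts, so its budget drops in both, and a single induction
finishes the count. No flows are used and the digraph is never modified.

For hereditary properties, the same counting argument also yields a uniform
algorithm that enumerates the important chips, given only a test for the
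property.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many parameterized algorithms for cut problems branch over important
separators, a notion due to Marx~\cite{Marx06}. These are the minimal $S$-$T$
separators whose source side cannot be enlarged without paying more. At most
$4^k$ of them have size $k$ or less, see~\cite[Chapter~8]{CyganEtAl15}.

Bla\v{z}ej, Jana, Olkowski, Ramanujan, and Strulo~\cite{BJORS26} studied what
happens when the source side must also have a prescribed property. They proved
that the count stays bounded in balanced digraphs for every hereditary CMSO
property, and used this to solve the arc version of \textsc{Directed Odd Cycle
Transversal} on such digraphs. Their proof is a double induction along
sequences of minimum cuts. It repeatedly replaces parts of the digraph by small
representatives, and carries auxiliary arcs, forbidden vertices, and path
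requests in order to undo these replacements. We show that the bound has a much
more direct proof.

\subsection{Our results}

\paragraph{Important chips in balanced digraphs.}
The following notions are from~\cite{BJORS26}. We write $\partial^+(Z)$ and
$\partial^-(Z)$ for the sets of arcs that leave and enter a vertex set $Z$. A
digraph $D$ is \emph{$\alpha$-balanced} if $|\partial^+(Z)|$ and
$|\partial^-(Z)|$ differ by at most $\alpha$ for all $Z\subseteq V(D)$.

Let $S$ and $T$ be disjoint non-empty vertex sets. An \emph{$S$-$T$ cut} is an
arc set that meets all directed $S$-$T$ paths. A set $Z$ with
$S\subseteq Z\subseteq V(D)\setminus T$ is a \emph{strict reachability set} if
$S$ reaches each of its vertices within $D[Z]$ and $\partial^+(Z)$ is an
inclusion-wise minimal $S$-$T$ cut. Such a set is an \emph{$(S,T,\pi,k)$-chip}
if $|\partial^+(Z)|\le k$ and $D[Z]\models\pi$. The chip is \emph{important} if
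no chip $Z'\supsetneq Z$ has $|\partial^+(Z')|\le|\partial^+(Z)|$.

\begin{theorem}\label{thm:chips}
Let $k,\alpha\in\mathbb N_0$ and let $\pi$ be any CMSO sentence. There is a
number $c_{k,\pi,\alpha}$, computable from $k$, $\pi$, and $\alpha$, such that
every $\alpha$-balanced digraph has at most $c_{k,\pi,\alpha}$ important
$(S,T,\pi,k)$-chips for each choice of disjoint non-empty vertex sets $S$ and
$T$.
\end{theorem}

The main theorem of Bla\v{z}ej et al.~\cite[Theorem~1.1]{BJORS26} is the case
where $\pi$ is \emph{hereditary}, that is, inherited by induced subgraphs.

\paragraph{Definable antichains.}
We obtain Theorem~\ref{thm:chips} from a statement that mentions neither
balance nor importance. Call $Z$ an \emph{$S$-$T$ shore} if
$S\subseteq Z\subseteq V(D)\setminus T$ and, ignoring the directions of arcs,
every component of $D[Z]$ meets $S$ and every component of $D-Z$ meets $T$. The
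\emph{order} of a vertex set is the number of arcs with exactly one end in it.
An \emph{antichain} is a family of sets none of which contains another.

\begin{theorem}\label{thm:antichain}
For every CMSO formula $\varphi$ and integer $b\ge1$, one can compute a number
$q$ with the following property. In any digraph and for any $S$ and $T$, an
antichain of $S$-$T$ shores of order at most $b$ that is defined by $\varphi$
has at most $(qb)^{2b-1}$ members.
\end{theorem}

\paragraph{Enumeration and uniformity.}
For hereditary sentences, the important chips can be found without knowing
anything about $\pi$ beyond how to test it.

\begin{theorem}\label{thm:enumerate}
There is an algorithm that, given $k,\alpha\in\mathbb N_0$, an
$\alpha$-balanced digraph $D$ on $n$ vertices, disjoint non-empty vertex sets
$S$ and $T$, and an oracle for a hereditary CMSO sentence $\pi$, lists the
important $(S,T,\pi,k)$-chips. It runs in time
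$f(k,\pi,\alpha)\cdot n^{\bigoh(1)}$ for a computable function $f$, and it
queries only $(2k+2\alpha)$-balanced induced subgraphs of $D$.
\end{theorem}

Suppose that $\pi$ can be tested in FPT time parameterized by the balance.
Using this test as the oracle gives \cite[Theorem~1.2]{BJORS26}, with no list
of representatives as advice. If the test is uniform, it gives
\cite[Theorem~1.4]{BJORS26}, without the hypothesis that $\pi$ has computable
weak representatives.

\subsection{Why shores?}

In the counting proof, balance is needed only to see that chips have small
order. From then on, all that matters is that both sides of the cut are
connected to their terminals. This condition cannot be omitted from
Theorem~\ref{thm:antichain}. In a star with center $s$ and a leaf $t$, the sets
that miss $t$ and exactly one other leaf form a large definable antichain of
sets of order two. Definability is needed too. If $D$ consists of two long
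$s$-$t$ paths, then many shores of order two have the same cardinality.

\subsection{Roadmap of the proofs}

\paragraph{The combinatorial bound.}
Let $\Fcal$ be the antichain. We count its \emph{traces} $Z\cap X$ on sets $X$
of small order. Since $\Fcal$ is definable, these traces fall into boundedly
many types, and one trace can be exchanged for another of the same type without
leaving $\Fcal$. Two different traces of one type are therefore incomparable.
Pick one trace $Y\cap X$ of a given type and split $X$ into $X\cap Y$ and
$X\setminus Y$. By connectivity, every other trace of this type cuts an arc in
both parts. It thus cuts fewer arcs in each part than in $X$, and induction
applies.

\paragraph{The enumeration algorithm.}
We collect maximal chips one at a time. By heredity, if a chip lies in none of
those collected so far, then some minimal strict reachability set with this
property is a chip as well. These minimal sets again form a definable
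antichain, so there are few of them. Their definition does not involve $\pi$,
and standard treewidth methods list them.

\subsection{Related generalizations of important separators}

\noindent{\bf Important chips.}
The statement we reprove is from~\cite{BJORS26}, as is the idea of using
balance to get a small interface across which CMSO has finitely many states.
That paper also lowers the budget when a chip crosses a minimum cut, and has a
separate recursion for the chips that do not. This division into nested and
crossing cases already appears in the work of Lokshtanov and
Ramanujan~\cite{LR12} on parity constraints. Our new step is to split along a
member of the family being counted, where the nested case cannot occur. We use
no result of~\cite{BJORS26}.

\medskip
\noindent{\bf Specific constraints.}
In undirected graphs, Jansen, de Kroon, and W\l{}odarczyk~\cite{JKW23} treat
source sides that exclude finitely many induced subgraphs, and
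Kenig~\cite{Kenig25} treats connectivity constraints. Their bounds are far
better than what a general logical argument provides.

\medskip
\noindent{\bf Treewidth reduction and dualization.}
Two further ideas are borrowed for Theorem~\ref{thm:enumerate}. The first is
the treewidth reduction of Marx, O'Sullivan, and Razgon~\cite{MOR13}. Galby,
Sharma, and van der Steenhoven~\cite{GSS26} apply an edge version of it to
Eulerian digraphs through a directed torso, and we use the torso in the same
way. The second is the Dualize and Advance scheme of Gunopulos et
al.~\cite{GKMSTS03} for finding the maximal sets of a monotone property.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the finite-state property of
CMSO, whose proof is in Appendix~\ref{app:proof}.
Sections~\ref{subsec:basic} and~\ref{subsec:bound} prove
Theorems~\ref{thm:chips} and~\ref{thm:antichain}. Section~\ref{subsec:enum},
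on which they do not depend, proves Theorem~\ref{thm:enumerate}.
Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Directed graphs.}
Digraphs are finite and simple. A vertex set $Z$ \emph{cuts} an arc if it
contains exactly one of its ends. We write
$\partial(Z)=\partial^+(Z)\cup\partial^-(Z)$ for the set of these arcs and
$d(Z)=|\partial(Z)|$ for the order of $Z$. The \emph{interface} $\intf(Z)$
consists of the vertices of $Z$ incident with an arc of $\partial(Z)$. An
\emph{undirected path} may traverse arcs in either direction. An arc cut by
$X\cap Y$ or by $X\setminus Y$ is cut by $X$ or by $Y$. Hence
\begin{equation}\label{eq:order}
d(X\cap Y)\le d(X)+d(Y)
\qquad\text{and}\qquad
d(X\setminus Y)\le d(X)+d(Y).
\end{equation}

\paragraph{Counting monadic second-order logic.}
As in~\cite{BJORS26}, CMSO formulas quantify over vertices, arcs, and sets of
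these, refer to tails and heads of arcs, and test cardinalities modulo fixed
integers. A family $\Fcal$ is \emph{defined by} $\varphi$ in $D$ if
\[
\Fcal=\{Z\subseteq V(D)\mid D\models\varphi(Z,P_1,\dots,P_p)\}
\]
for some vertex sets $P_1,\dots,P_p$, called \emph{parameters}. The only fact
about CMSO behind our bound is the following form of its well-known
finite-state property~\cite{Courcelle90}.

\begin{proposition}[Finite state]\label{prop:finite}
For every CMSO formula $\varphi$ and $m\in\mathbb N_0$, one can compute a
number $q(\varphi,m)\ge 1$ such that the following holds. Let $\Fcal$ be defined
by $\varphi$ in a digraph $D$, and let $X\subseteq V(D)$ have order at most
$m$. Then the subsets of $X$ can be divided into at most $q(\varphi,m)$
\emph{types} so that any two sets $U,U'$ of the same type satisfy these
conditions.
\begin{enumerate}
\item $U\cap\intf(X)=U'\cap\intf(X)$.
\item For all $W\subseteq V(D)\setminus X$, we have $U\cup W\in\Fcal$ if and
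only if $U'\cup W\in\Fcal$.
\end{enumerate}
\end{proposition}

\section{Important chips in balanced digraphs}\label{sec:chips}

\subsection{Basic definitions}\label{subsec:basic}

We first describe the important chips as a union of antichains of shores. Let
$D,S,T,\pi,k,\alpha$ be as in Theorem~\ref{thm:chips}.

\begin{definition}
For $0\le\ell\le k$, let $\Pcal_\ell$ be the family of strict reachability sets
$Z$ with $|\partial^+(Z)|\le\ell$. Let $\Mcal_\ell$ consist of the
inclusion-wise maximal members of $\{Z\in\Pcal_\ell\mid D[Z]\models\pi\}$. Let
$T^*$ be the union of $T$ and the set of vertices not reachable from $S$ in
$D$.
\end{definition}

\begin{observation}\label{obs:union}
The family of important $(S,T,\pi,k)$-chips is $\Mcal_0\cup\dots\cup\Mcal_k$.
\end{observation}

\begin{proof}
By definition, a chip $Z$ with $|\partial^+(Z)|=j$ is important exactly when
$Z\in\Mcal_j$. If such a chip lies in some $\Mcal_\ell$, then $j\le\ell$ and
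$\Pcal_j\subseteq\Pcal_\ell$, so it also lies in $\Mcal_j$.
\end{proof}

\begin{lemma}[Strict sets are shores]\label{lem:shore}
Every $Z\in\Pcal_k$ is an $S$-$T^*$ shore of order at most $2k+\alpha$.
\end{lemma}

\begin{proof}
Balance gives $|\partial^-(Z)|\le k+\alpha$, and hence the bound on the order.
Since $S$ reaches all of $Z$ within $D[Z]$, the set $Z$ avoids $T^*$ and each
component of $D[Z]$ meets $S$.

Let $v\notin Z\cup T^*$. On a directed path from $S$ to $v$, let $a=(u,w)$ be
the last arc leaving $Z$. Then $w$ reaches $v$ in $D-Z$. As $\partial^+(Z)$ is
a minimal cut, some directed $S$-$T$ path uses $a$ and no other arc of
$\partial^+(Z)$. This path cannot return to $Z$ after $a$, so $w$ also reaches
$T$ in $D-Z$. Thus the component of $D-Z$ containing $v$ meets $T$.
\end{proof}

\subsection{Combinatorial bound on the number of important chips}
\label{subsec:bound}

The next lemma is the source of progress in the induction.

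\begin{lemma}[Incomparable traces split the budget]\label{lem:split}
Let $Y$ and $Z$ be $S$-$T$ shores in a digraph $D$, and let $X$ be a vertex set
with $Y\cap\intf(X)=Z\cap\intf(X)$. If neither of $Y\cap X$ and $Z\cap X$
contains the other, then $Z$ cuts an arc of $D[X\cap Y]$ and an arc of
$D[X\setminus Y]$.
\end{lemma}

\begin{proof}
Take $v\in(X\cap Y)\setminus Z$. Follow an undirected path in $D[Y]$ from $v$
to $S$, and stop at its first vertex $w$ in $S\cup\intf(X)$. A path can leave
$X$ only from an interface vertex, so the part we followed lies in $X\cap Y$.
We have $w\in Z$, because $w\in S$ or $w\in Y\cap\intf(X)$. Since $v\notin Z$,
the set $Z$ cuts an arc of this part.

Now take $v\in(X\cap Z)\setminus Y$. Follow an undirected path in $D-Y$ from
$v$ to $T$, and stop at its first vertex $w$ in $T\cup\intf(X)$. The part we
followed lies in $X\setminus Y$. We have $w\notin Z$, because $w\in T$ or
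$w\in\intf(X)\setminus Y$. Since $v\in Z$, the set $Z$ cuts an arc of this part
too.
\end{proof}

Let $\Fcal$ be an antichain of $S$-$T$ shores of order at most $b$ in a digraph
$D$, where $b\ge1$, and suppose that $\Fcal$ is defined by $\varphi$. Put
$q=q(\varphi,b^2)$. For $X\subseteq V(D)$, write
\[
\Fcal_j(X)=\{Z\cap X\mid Z\in\Fcal\text{ and $Z$ cuts at most $j$ arcs of }D[X]\}.
\]

\begin{lemma}[The inductive bound]\label{lem:induction}
If $1\le j\le b$ and $d(X)\le b(b-j)$, then $|\Fcal_j(X)|\le(qb)^{2j-1}$.
\end{lemma}

\begin{proof}
We use induction on $j$. Divide the subsets of $X$ into at most $q$ types by
Proposition~\ref{prop:finite}. It suffices to show that $\Fcal_j(X)$ has at
most $b(qb)^{2j-2}$ members of any one type. Fix such a member $Y\cap X$, with
$Y\in\Fcal$, and put $X_1=X\cap Y$ and $X_2=X\setminus Y$.
By~\eqref{eq:order}, both $X_1$ and $X_2$ have order at most $b(b-j+1)$.

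Let $Z\cap X$, with $Z\in\Fcal$, be a different member of $\Fcal_j(X)$ of the
same type. The set $(Z\cap X)\cup(Y\setminus X)$ belongs to $\Fcal$ by
Proposition~\ref{prop:finite}. If $Y\cap X\subsetneq Z\cap X$, this set
properly contains $Y$, which is impossible in an antichain. By symmetry,
$Z\cap X\subsetneq Y\cap X$ is impossible as well. The two traces also agree on
$\intf(X)$, so Lemma~\ref{lem:split} shows that $Z$ cuts an arc of $D[X_1]$ and
an arc of $D[X_2]$.

Let $i$ be the number of arcs of $D[X_1]$ cut by $Z$. As $Z$ cuts at most $j$
arcs of $D[X]$, we get
\[
1\le i\le j-1,\qquad
Z\cap X_1\in\Fcal_i(X_1),\qquad
Z\cap X_2\in\Fcal_{j-i}(X_2).
\]
For $j=1$ there is no such $i$, so $Y\cap X$ is the only member of its type and
we are done. For $j\ge2$, both $i$ and $j-i$ lie between $1$ and $j-1$, so the
induction hypothesis applies to $\Fcal_i(X_1)$ and $\Fcal_{j-i}(X_2)$. The
trace $Z\cap X$ is determined by $Z\cap X_1$ and $Z\cap X_2$. Hence the number
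of members of this type, including $Y\cap X$, is at most
\[
1+\sum_{i=1}^{j-1}(qb)^{2i-1}(qb)^{2(j-i)-1}
=1+(j-1)(qb)^{2j-2}\le b(qb)^{2j-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:antichain}]
Apply Lemma~\ref{lem:induction} with $X=V(D)$ and $j=b$. Here $d(X)=0$ and
$\Fcal_b(X)=\Fcal$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chips}]
Put $b=2k+\alpha+1$. By Lemma~\ref{lem:shore}, each $\Mcal_\ell$ is an
antichain of $S$-$T^*$ shores of order at most $b$. It is defined, with
parameters $S$ and $T$, by a formula that depends only on $\ell$ and $\pi$.
Indeed, CMSO expresses reachability, minimality of a cut, and the bound
$|\partial^+(Z)|\le\ell$, so it defines $\Pcal_\ell$. Restricting the
quantifiers of $\pi$ to the vertices and arcs of $D[Z]$ expresses
$D[Z]\models\pi$, and one more set quantifier expresses maximality.

Let $q$ be the largest of the numbers that Theorem~\ref{thm:antichain} gives
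for these $k+1$ formulas. By Observation~\ref{obs:union}, we may take
$c_{k,\pi,\alpha}=(k+1)(qb)^{2b-1}$.
\end{proof}

\subsection{Enumerating important chips}\label{subsec:enum}

The algorithm relies on two published results. For an undirected graph $G$ and
$C\subseteq V(G)$, the \emph{torso} on $C$ is the graph with vertex set $C$ in
which two vertices are adjacent if $G$ has a path between them with no internal
vertex in $C$.

\begin{proposition}[{\cite[Lemma~2.11 and Corollary~2.10]{MOR13}}]
\label{prop:twr}
Given a graph $G$, non-adjacent vertices $s$ and $t$, and an integer $b$, one
can compute in time $g(b)\cdot|V(G)|^{\bigoh(1)}$ a set $C\supseteq\{s,t\}$
that contains every inclusion-wise minimal $s$-$t$ vertex separator of size at
most $b$ and whose torso has treewidth at most $g(b)$. Here $g$ is a computable
function.
\end{proposition}

\begin{proposition}[Courcelle's theorem~\cite{Courcelle90,Bodlaender96}]
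\label{prop:courcelle}
Given a monadic second-order sentence $\psi$ and a vertex-labeled digraph $H$
whose underlying graph has treewidth $w$, one can decide whether
$H\models\psi$ in time $g'(|\psi|,w)\cdot|V(H)|^{\bigoh(1)}$, where $g'$ is a
computable function.
\end{proposition}

Return to the setting of Section~\ref{subsec:basic}, and fix $\ell\le k$. For
$\Lcal\subseteq\Pcal_\ell$, let $\New(\Lcal)$ consist of the inclusion-wise
minimal sets among the members of $\Pcal_\ell$ that are contained in no member
of $\Lcal$. For $Z\in\Pcal_\ell$, let $\Up(Z)$ consist of the minimal sets
among the members of $\Pcal_\ell$ that properly contain $Z$. Neither family
depends on $\pi$.

\begin{lemma}[Listing candidates]\label{lem:list}
There is a computable function $h$ such that, whenever $|\Lcal|\le r$, the
families $\New(\Lcal)$ and $\Up(Z)$ have at most $h(k,\alpha,r)$ members and
can be computed in time $h(k,\alpha,r)\cdot n^{\bigoh(1)}$.
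\end{lemma}

\begin{proof}
Both families are antichains of $S$-$T^*$ shores of order at most
$b=2k+\alpha+1$. They are defined by formulas depending only on $\ell$ and
$|\Lcal|$, with $S$, $T$, $Z$, and the members of $\Lcal$ as parameters.
Theorem~\ref{thm:antichain} therefore bounds their sizes.

To compute them, form $D'$ from $D$ by subdividing every arc $a$ with a vertex
that we also call $a$. Add a vertex $s$ with arcs to $S$ and a vertex $t$ with
arcs from $T^*$. For $Y\in\Pcal_\ell$, the set $\partial(Y)$ separates $s$ from
$t$ in the underlying graph of $D'$. It is a minimal separator: as $Y$ is a
shore, each of its vertices has one neighbor joined to $s$ and one joined to
$t$ by paths avoiding $\partial(Y)$. So the set $C$ that
Proposition~\ref{prop:twr} provides for this graph contains $\partial^+(Y)$.

Let $H$ be the digraph on $C$ with an arc $(x,y)$, for $x\ne y$, whenever $D'$
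has a directed $x$-$y$ path with no internal vertex in $C$. Its underlying
graph is a subgraph of the torso, so it has treewidth at most $g(b)$. For every
$F\subseteq C\cap A(D)$, the vertex $s$ reaches the same vertices of $C$ in
$H-F$ as in $D'-F$. This has two consequences.
\begin{enumerate}
\item The map $Y\mapsto\partial^+(Y)$ is a bijection from $\Pcal_\ell$ to the
minimal $S$-$T$ cuts of size at most $\ell$. Its inverse sends $F$ to the set
reachable from $S$ in $D-F$. These cuts are exactly the sets
$F\subseteq C\cap A(D)$ of size at most $\ell$ that are minimal subject to $s$
not reaching $t$ in $H-F$.
\item Let $Y,Y'\in\Pcal_\ell$. Since $S$ reaches all of $Y$ within $D[Y]$, we
have $Y\subseteq Y'$ if and only if no arc of $\partial^+(Y')$ has both ends in
$Y$. This holds if and only if $s$ reaches no vertex of $\partial^+(Y')$ in
$H-\partial^+(Y)$.
\end{enumerate}
Label in $H$ the vertices $s$ and $t$, the set $C\cap A(D)$, and the outgoing
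cuts of $Z$ and of the members of $\Lcal$. By the two items, the outgoing cuts
of the members of $\New(\Lcal)$, and likewise of $\Up(Z)$, are the solutions in
$H$ of a monadic second-order formula depending only on $\ell$ and $|\Lcal|$.

We list the solutions by branching on whether each vertex of $H$ in turn is
included. With two more labels recording the choices made,
Proposition~\ref{prop:courcelle} tells us whether a branch extends to a
solution, and we abandon it if not. This takes one initial test and
$\bigoh(|V(H)|)$ tests per solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enumerate}]
By Observation~\ref{obs:union}, it suffices to compute $\Mcal_\ell$ for each
$\ell\le k$. Say that $Z\in\Pcal_\ell$ \emph{passes} if $D[Z]\models\pi$. Start
with $\Lcal=\emptyset$ and repeat the following steps.
\begin{enumerate}
\item If no member of $\New(\Lcal)$ passes, output $\Lcal$ and stop. Otherwise
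let $Z$ be one that does.
\item While some member of $\Up(Z)$ passes, replace $Z$ by such a member.
\item Add $Z$ to $\Lcal$.
\end{enumerate}
The set added in step~3 lies in $\Mcal_\ell$. Otherwise a larger member of
$\Pcal_\ell$ passes, and by heredity so does a member of $\Up(Z)$ inside it.
The set is also new, since it contains a member of $\New(\Lcal)$. Conversely,
suppose that $M\in\Mcal_\ell\setminus\Lcal$. As $\Mcal_\ell$ is an antichain,
$M$ is contained in no member of $\Lcal$. Hence $M$ contains a member of
$\New(\Lcal)$, which passes by heredity, and the algorithm does not stop. The
output is thus exactly $\Mcal_\ell$.

By Theorem~\ref{thm:chips}, we always have $|\Lcal|\le c_{k,\pi,\alpha}$, so
there are at most $c_{k,\pi,\alpha}+1$ rounds. In each round, step~2 enlarges
$Z$ at most $n$ times. Lemma~\ref{lem:list} now gives the running time.
Finally, every queried set $Z$ has order at most $2k+\alpha$. Passing from $D$
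to $D[Z]$ removes at most this many arcs from $\partial(W)$ for any
$W\subseteq Z$, so $D[Z]$ is $(2k+2\alpha)$-balanced.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have not revisited the application to \textsc{Directed Odd Cycle
Transversal} or the variant for vertex separators in~\cite{BJORS26}. We end
with two questions.

\begin{enumerate}
\item \textbf{Better bounds.} Lemma~\ref{lem:induction} works with any types
that satisfy the two conditions of Proposition~\ref{prop:finite}, but it needs
them for sets of order up to $b^2$. Do sets of order $\bigoh(b)$ suffice?

\item \textbf{Enumeration without heredity.} Heredity is now used only by the
algorithm. Does Theorem~\ref{thm:enumerate} hold for all CMSO sentences, if the
oracle may be called on arbitrary digraphs of bounded balance?
\end{enumerate}

\appendix

\section{Deferred proof}\label{app:proof}

We include the standard argument for Proposition~\ref{prop:finite}, so that the
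proof of Theorem~\ref{thm:chips} is complete.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Representing elements by singletons, we may assume that all variables range
over subsets of $V(D)\cup A(D)$. Formulas are then built with $\neg$, $\wedge$,
and $\exists$ from the atoms $P\subseteq P'$, $P\subseteq V(D)$,
$|P|\equiv a\pmod r$, $\mathsf{tail}(P,P')$, and $\mathsf{head}(P,P')$. The
last two say that some arc in $P$ has its tail, or its head, in $P'$.

Put $L=X\cup A(D[X])$, and note that $|\intf(X)|\le m$. For each formula
$\psi(\bar P)$ we color the tuples of subsets of $L$ so that the truth of
$\psi(\bar P)$ is determined by the color of $\bar P\cap L$ together with
$\bar P\setminus L$. Both operations are taken coordinatewise. We proceed by
induction on $\psi$.
\begin{itemize}
\item For $P\subseteq P'$ and $P\subseteq V(D)$, the color records whether the
atom holds for the parts in $L$. For $|P|\equiv a\pmod r$, it records
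$|P\cap L|$ modulo $r$.
\item For $\mathsf{tail}(P,P')$ and $\mathsf{head}(P,P')$, the color records
whether the atom holds for the parts in $L$, and also the set
$P'\cap\intf(X)$. This is enough, since an arc in $L$ has both ends in $L$, and
an arc outside $L$ can have an end in $L$ only at a vertex of $\intf(X)$.
\item A negation keeps the coloring, and a conjunction uses the pair of colors.
\item For $\exists P\,\psi(\bar P,P)$, the color of a tuple $\bar U$ is the set
of all colors that $\psi$ gives to tuples $(\bar U,U)$ with $U\subseteq L$.
This is enough, since the parts of $P$ inside and outside $L$ are chosen
independently.
\end{itemize}
The number of colors is bounded by a computable function of $\psi$ and $m$.

Let $P_1,\dots,P_p$ be the parameters with which $\varphi$ defines $\Fcal$. The
type of $U\subseteq X$ consists of $U\cap\intf(X)$ and the color that $\varphi$
gives to $(U,P_1\cap L,\dots,P_p\cap L)$. The first condition is immediate. The
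second holds because $(U\cup W)\cap L=U$ and $(U\cup W)\setminus L=W$ for all
$W\subseteq V(D)\setminus X$.
\end{proof}

\end{document}
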